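# The Exact Load-Memory Tradeoff of Three-User Coded Caching under Linear Placement, with or without Offline Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** For shared-link coded caching with three users, the optimal tradeoff between cache size and worst-case load is known for two files and for at least six files. For three files it is known among linear codes. The cases of four and five files have remained open, even for linear codes. This paper settles both, for all schemes with linear cache placement and arbitrary zero-error delivery. With five files, the scheme of Maddah-Ali and Niesen (MAN) is optimal. With four files it is not: the optimal tradeoff has one further corner point, at cache size $15/16$ and load $3/2$, which we achieve with a new coded placement. The converse comes from a short dimension count. All optimal points remain achievable in the hotplug model, where caches are filled for $K$ users and any three of them may become active. Hence, with three active users and linear placement, the optimal load does not depend on $K$, whatever the number of files.

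**Index Terms.** Coded caching; linear cache placement; exact load-memory tradeoff; offline users.

## I. Introduction

In the coded caching problem of Maddah-Ali and Niesen (MAN) [1], a server holds $N$ files and reaches its users through one noiseless link. Each user fills a cache of $M$ files before the demands are known. It then requests one file, and a single broadcast must serve all requests. The goal is to minimize the worst-case length of this broadcast, called the load.

When caches hold plain file symbols, the optimal load is known [2], [3]. Coded placement can lower it, but by a factor of at most $2.00884$ [4]. Exact results for coded placement are rare, and even the three-user problem is incomplete. It is solved for $N=2$ [5], and for $N\ge6$, where the MAN scheme is optimal [4]. For $N=3$, coded placement helps [6], [7], and Cao and Xu [8] found the optimal tradeoff among linear codes. For $N=4$ and $N=5$, to the best of our knowledge, the range $0<M<N/3$ is open even among linear codes. For example, at $N=4$ and $M=15/16$, the MAN load is $51/32$, while the converse in [4] gives $23/16$.

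A second question concerns offline users. In the hotplug model of Ma and Tuninetti [9], [10], caches are filled for $K$ users, but only an unknown set of $A$ users makes requests. In every solved regime the optimal load depends on $A$ and not on $K$, and it is open whether this always holds. Tuninetti [11] recently singled out two test cases: the Cao–Xu point for $A=N=3$, and the Tian–Chen point [12] for $A=4$, $N=2$.

This paper determines the optimal load of three active users under linear placement, for all $N$, $M$ and $K$. The contributions are the following.

- *A new scheme.* Each file is split into three rows and one common symbol. A user caches differences between its rows of different files, perturbed by the common symbols. For $N=4$ this gives $(M,R)=(15/16,3/2)$, below the MAN tradeoff. For $N=3$ it gives the Cao–Xu point, in a form that works for every $K$.

- *A matching converse.* We prove that $8M+5R\ge15$ and $24M+19R\ge51$ for $N=4$, and that $6M+5R\ge15$ for $N=5$. The same argument recovers the two linear-coding bounds of [8] for $N=3$.

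- *No penalty for offline users.* With three active users and linear placement, the optimal tradeoff is the same for all $K\ge3$. This answers the first test case of [11]. We also answer the second.

The new converse requires linear placement. We do not determine the tradeoff under nonlinear placement for $N\in\{3,4,5\}$, and we do not settle the hotplug question for general $A$.

### A. Paper Organization

Section II defines the problem and states the earlier results that we use. Section III presents the main results. Section IV describes the scheme, and Section V derives the converse. Section VI concludes. The supporting lemmas are proved in the Appendices.

### B. Notation Convention

We write $[n]=\{1,\dots,n\}$. The field with $q$ elements is $\mathbb F_q$. Bold letters denote vectors or matrices, and $\mathbf t\cdot\mathbf r$ is the standard dot product. Calligraphic letters denote sets and subspaces. A *form* is a linear combination of file symbols.

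## II. System Model and Related Results

### A. System Model

A server holds files $F_1,\dots,F_N\in\mathbb F_q^B$. There are $K\ge A$ users. Unless stated otherwise, $A=3$. The classical problem is the case $K=A$.

*Cache Placement Phase.* The placement is linear: user $k\in[K]$ stores at most $MB$ forms.

*Delivery Phase.* A set of $A$ users becomes active, and each active user $k$ requests a file $d_k\in[N]$. The active set and the demands are revealed to all. The server broadcasts an arbitrary function of the files that takes at most $q^{RB}$ values.

*Decoding.* Each active user must recover its file from the broadcast and its cache, for every value of the files.

*Objective.* Let $R^\star_K(M)$ be the infimum of the loads $R$ for which such a scheme exists for some $q$ and $B$. The scheme must work for all active sets and all demands. A scheme is called *linear* if the broadcast also consists of forms.

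### B. Review of Known Bounds and Schemes

*Converse bounds.* Every scheme for three users satisfies

$$R\ge 1-\frac MN,\qquad R\ge\frac53-\frac{2M}N\quad(N\ge2),\qquad R\ge3-\frac{6M}N\quad(N\ge6).\tag{1}$$

The first bound is from [1], and the other two are from [4]. For $N=3$, every scheme also satisfies [5]

$$3M+R\ge3,\qquad 6M+3R\ge8.\tag{2}$$

A converse for $K=3$ applies to every $K\ge3$, because we may fix the active set.

*Achievable points.* Choose distinct $\alpha_1,\dots,\alpha_K\in\mathbb F_q$, and let $\mathbf v_k=(1,\alpha_k,\alpha_k^2)$. Any three of these vectors form a basis of $\mathbb F_q^3$. The MAN points

$$(M,R)=(0,3),\quad(N/3,\,1),\quad(2N/3,\,1/3),\quad(N,0)\tag{3}$$

are achievable for every $K$ [9], [10]. Indeed, take $B=3$.

- For the second point, user $k$ stores $\mathbf v_k\cdot F_n$ for all $n$.
- For the third point, it stores each $F_n$ modulo the line spanned by $\mathbf v_k$.

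In both cases, a change of basis turns the three active caches into MAN caches.

For $N=3$, the points

$$(1/3,\,2),\qquad(1/2,\,5/3)\tag{4}$$

of [6], [7] are achievable for every $K$ by the Reed–Solomon embedding in [11, Theorem 2]. All these schemes are linear over any sufficiently large field of characteristic two.

*Linear delivery suffices for three users.* We use the following consequence of the capacity theorem of Yao and Jafar, whose optimal schemes are vector linear.

**Lemma 1** ([13]). *Suppose that three users hold linear functions of a vector over $\mathbb F_q$ and request linear functions of it. Suppose that some zero-error broadcast with at most $q^\ell$ values serves them. Then for every $\epsilon>0$ there is an $L$ such that $L$ independent instances can be served by an $\mathbb F_q$-linear broadcast of at most $L(\ell+\epsilon)$ symbols.*

Lemma 1 is needed only to extend our converse from linear schemes to arbitrary delivery.

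## III. Main Results and Discussion

**Theorem 1** (Achievability). *Let $N\ge3$ and $K\ge3$. Over every sufficiently large finite field, a linear scheme achieves*

$$(M,R)=\left(\frac{(N-1)(2N-3)}{6N-8},\ \frac32\right).\tag{5}$$

This point is $(3/5,3/2)$ for $N=3$ and $(15/16,3/2)$ for $N=4$.

**Theorem 2** (Converse). *Every scheme with linear placement satisfies*

$$10M+6R\ge15\quad\text{and}\quad5M+4R\ge9\qquad\text{if }N=3,\tag{6}$$

$$8M+5R\ge15\quad\text{and}\quad24M+19R\ge51\qquad\text{if }N=4,\tag{7}$$

$$6M+5R\ge15\qquad\text{if }N=5.\tag{8}$$

The bounds in (6) are due to Cao and Xu [8]. We include them because the proof is the same.

**Remark 1** (High-level ideas). Both theorems concern the combinations of cached symbols that involve only requested files. Suppose that a form cached by user $k$ and a form cached by user $l$ add up to $G-G'$, where $G$ involves only the file requested by $k$, and $G'$ only the file requested by $l$. Then one broadcast symbol delivers $G$ to user $k$ and $G'$ to user $l$.

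The scheme creates enough of these relations to serve every user with pairwise multicasts. The converse shows that every saving in the load comes from combinations supported on the requested files, and it bounds how many of them can be used together.

**Theorem 3** (Optimality). *For every $K\ge3$, $R^\star_K$ is the piecewise linear function with the following corner points.*

| Files | Corner points $(M,R)$ |
|---|---|
| $N=3$ | $(0,3),\ (\frac13,2),\ (\frac12,\frac53),\ (\frac35,\frac32),\ (1,1),\ (2,\frac13),\ (3,0)$ |
| $N=4$ | $(0,3),\ (\frac{15}{16},\frac32),\ (\frac43,1),\ (\frac83,\frac13),\ (4,0)$ |
| $N\ge5$ | $(0,3),\ (\frac N3,1),\ (\frac{2N}3,\frac13),\ (N,0)$ |

*Proof.* Every listed point appears in (3), (4) or (5). Memory sharing over a common field of characteristic two achieves the segments between them. The line through any two consecutive points is one of the bounds in (1), (2), (6), (7) or (8). ∎

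**Remark 2** (Offline users). For $N=1$ the optimal load is $1-M$. For $N=2$, the optimal three-user tradeoff is achievable for every $K$ [11]. With Theorem 3, this gives the following.

**Corollary 1** (Three active users). *Under linear placement, $R^\star_K(M)=R^\star_3(M)$ for all $N$, $M$ and $K\ge3$.*

In particular, the load at $N=3$ and $M=3/5$ equals $3/2$ for all $K$, which is the first question left open in [11]. The second is answered by the next result, proved in Appendix D.

**Proposition 1** (Four active users and two files). *Let $A=4$, $N=2$ and $M=2/3$. For every $K\ge4$, the optimal load is $1$, even among schemes with nonlinear placement.*

## IV. Achievable Scheme in Theorem 1

We begin with an example.

### A. Example

Let $N=K=3$ and $B=10$. The first file consists of the symbols $a_{ki}$, for $k,i\in[3]$, and a common symbol $a_0$. We call $(a_{k1},a_{k2},a_{k3})$ its row $k$. The other two files use the letters $b$ and $c$.

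*Placement.* User $k$ stores the six forms

$$a_{k1}-b_{k1},\qquad a_{k2}-b_{k2}+b_0,\qquad a_{k3}-b_{k3}-c_0,$$

$$a_{k1}-c_{k1}-a_0,\qquad a_{k2}-c_{k2}+b_0,\qquad a_{k3}-c_{k3}.$$

By subtraction, it also knows

$$b_{k1}-c_{k1}-a_0,\qquad b_{k2}-c_{k2},\qquad b_{k3}-c_{k3}+c_0.$$

*Delivery.* Let user $k$ request file $k$. The server sends one message for each pair of users:

$$X_{1,2}=(b_{11},\ \ b_{12}-b_0,\ \ a_{21},\ \ a_{22},\ \ b_{13}-a_{23}+c_0),$$

$$X_{1,3}=(c_{11},\ \ c_{13},\ \ a_{31}-a_0,\ \ a_{33},\ \ c_{12}-a_{32}-b_0),$$

$$X_{2,3}=(c_{22},\ \ c_{23}-c_0,\ \ b_{32},\ \ b_{33},\ \ c_{21}-b_{31}+a_0).$$

*Decoding.* From $X_{1,2}$ and its cache, user 1 obtains

$$a_{11},\quad a_{12},\quad a_{21},\quad a_{22},\quad a_{13}-a_{23}.$$

From $X_{1,3}$, it obtains

$$a_{11}-a_0,\quad a_{13},\quad a_{31}-a_0,\quad a_{33},\quad a_{12}-a_{32}.$$

These ten forms determine its file. Users 2 and 3 decode in the same way.

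*Performance.* The cache size is $6/10$ and the load is $15/10$.

### B. General Description

Let

$$\rho=2N-3,\qquad B=3\rho+1=6N-8.$$

Given vectors $\boldsymbol\phi_{n,j}\in\mathbb F_q^\rho$, for $n,j\in[N]$, define

$$\boldsymbol\psi^j_{n,n'}=\boldsymbol\phi_{n,j}-\boldsymbol\phi_{n',j}.$$

We choose these vectors by the next lemma, which is proved in Appendix A.

**Lemma 2.** *If $q\ge\rho N^3$, the $\boldsymbol\phi_{n,j}$ can be chosen so that, for all distinct $n,n',n''\in[N]$, the $\rho$ vectors*

$$\boldsymbol\psi^j_{n,n'}\ \ (j\ne n,n'),\qquad \boldsymbol\psi^j_{n,n''}\ \ (j\ne n,n''),\qquad \boldsymbol\psi^n_{n',n''}\tag{9}$$

*form a basis of $\mathbb F_q^\rho$.*

*File Split.* File $F_n$ consists of a matrix $\mathbf U_n\in\mathbb F_q^{3\times\rho}$ and a common symbol $s_n$. Its row for user $k$ is $\mathbf r_{k,n}=\mathbf v_k\mathbf U_n$, as in [9], [11]. For any three distinct users $k,l,l'$, the entries of $\mathbf r_{k,n},\mathbf r_{l,n},\mathbf r_{l',n}$ and the symbol $s_n$ form a basis of the forms of $F_n$.

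*Placement.* Define

$$\boldsymbol\Delta_k(n,n')=\mathbf r_{k,n}-\mathbf r_{k,n'}+\sum_{j\in[N]}s_j\,\boldsymbol\psi^j_{n,n'}.$$

User $k$ stores $\boldsymbol\Delta_k(n,N)$ for $n\in[N-1]$. It then knows $\boldsymbol\Delta_k(n,n')=\boldsymbol\Delta_k(n,N)-\boldsymbol\Delta_k(n',N)$ for all $n,n'$. Without the common symbols, this is essentially the placement of Amiri and Gündüz [14].

*Encoding.* As in [15], multicast messages are formed from blocks that are linear functions of the files, rather than from subfiles. For $n\neq n'$, let

$$\Gamma_{n,n'}=\left\{(\mathbf t,\mathbf t')\in\mathbb F_q^\rho\times\mathbb F_q^\rho:\ (\mathbf t+\mathbf t')\cdot\boldsymbol\psi^j_{n,n'}=0\ \text{ for all }j\ne n,n'\right\}.$$

By Lemma 2, the $N-2$ constraints are independent. Hence

$$\dim\Gamma_{n,n'}=2\rho-(N-2)=B/2.$$

The space is unchanged if we exchange $n$ with $n'$, or $\mathbf t$ with $\mathbf t'$. Define the block

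$$G^{n,n'}_{k,l}(\mathbf t,\mathbf t')=\mathbf t\cdot\mathbf r_{k,n}+\mathbf t'\cdot\mathbf r_{l,n}+\big((\mathbf t+\mathbf t')\cdot\boldsymbol\psi^n_{n,n'}\big)s_n .$$

It involves only file $n$. For $(\mathbf t,\mathbf t')\in\Gamma_{n,n'}$, the common symbols of the other $N-2$ files cancel, and

$$\mathbf t\cdot\boldsymbol\Delta_k(n,n')+\mathbf t'\cdot\boldsymbol\Delta_l(n,n')=G^{n,n'}_{k,l}(\mathbf t,\mathbf t')-G^{n',n}_{l,k}(\mathbf t',\mathbf t).$$

Now let users $k$ and $l$ request different files $n$ and $n'$. By the last identity, we may define

$$X_{k,l}(\mathbf t,\mathbf t')=G^{n,n'}_{k,l}(\mathbf t,\mathbf t')-\mathbf t\cdot\boldsymbol\Delta_k(n,n')=G^{n',n}_{l,k}(\mathbf t',\mathbf t)-\mathbf t'\cdot\boldsymbol\Delta_l(n',n).\tag{10}$$

The message $X_{k,l}$ consists of these values on a basis of $\Gamma_{n,n'}$, so it has $B/2$ symbols. By (10), it gives user $k$ all the blocks $G^{n,n'}_{k,l}$, and it gives user $l$ all the blocks $G^{n',n}_{l,k}$. Each of the two users thus obtains $B/2$ independent forms of its own file.

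*Delivery and decoding for three distinct demands.* The server sends one message for each of the three pairs, for a total of $3B/2$ symbols.

Let user $k$ request file $n$, and let the other two users $l,l'$ request $n',n''$. We show that the $B$ forms obtained by user $k$ are independent. Suppose that

$$G^{n,n'}_{k,l}(\mathbf t,\mathbf t')+G^{n,n''}_{k,l'}(\tilde{\mathbf t},\tilde{\mathbf t}')=0,\qquad(\mathbf t,\mathbf t')\in\Gamma_{n,n'},\quad(\tilde{\mathbf t},\tilde{\mathbf t}')\in\Gamma_{n,n''}.$$

The coefficients of the three rows give $\mathbf t'=\tilde{\mathbf t}'=\mathbf 0$ and $\tilde{\mathbf t}=-\mathbf t$. The coefficient of $s_n$ then gives $\mathbf t\cdot\boldsymbol\psi^n_{n',n''}=0$. Membership in $\Gamma_{n,n'}$ and $\Gamma_{n,n''}$ makes $\mathbf t$ orthogonal to the remaining vectors in (9). Therefore $\mathbf t=\mathbf 0$, and user $k$ decodes its file.

*Delivery and decoding for two distinct demands.* Let user $k$ request $n$, and let both $l$ and $l'$ request $n'\ne n$. Define

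$$\mathcal H=\{\mathbf t:(\mathbf t,\mathbf 0)\in\Gamma_{n,n'}\},\qquad\dim\mathcal H=\rho-(N-2)=N-1.$$

The broadcast has three parts.

1. The server sends $X_{k,l}$ and $X_{k,l'}$. For $\mathbf t\in\mathcal H$ we have $X_{k,l}(\mathbf t,\mathbf 0)=X_{k,l'}(\mathbf t,\mathbf 0)$, so $B-(N-1)$ symbols suffice for both messages.

2. Comparing row coefficients as above, every dependency among the blocks received by user $k$ has $\mathbf t'=\tilde{\mathbf t}'=\mathbf 0$ and $\mathbf t=-\tilde{\mathbf t}\in\mathcal H$. So user $k$ holds at least $B-(N-1)$ independent forms of $F_n$. The server completes them with $N-1$ further forms.

3. Each of users $l$ and $l'$ holds a $B/2$-dimensional space of forms of $F_{n'}$. Two subspaces of equal dimension have a common complement. The server sends a basis of such a complement, which has $B/2$ symbols.

All three users decode, and the total is again $3B/2$ symbols.

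*Delivery for one distinct demand.* The server sends the requested file, which has $B$ symbols.

*Performance.* Each cache holds $(N-1)\rho$ symbols, and every broadcast has at most $3B/2$ symbols. This proves Theorem 1. ∎

## V. Converse Bound in Theorem 2

It suffices to take $K=3$ and to use only demands for three distinct files. We may also assume that the scheme is linear. Indeed, apply Lemma 1 to each of the finitely many demands, and repeat the placement a common multiple of the resulting numbers $L$ of times. This preserves $M$ and increases $R$ by an arbitrarily small amount.

### A. Constraints from the Placement

Let $\mathcal W_n$ be the $B$-dimensional space of forms of $F_n$. Let $\mathcal Z_k\subseteq\bigoplus_n\mathcal W_n$ be the span of the forms cached by user $k$, and put

$$\mathcal C=\mathcal Z_1\times\mathcal Z_2\times\mathcal Z_3 .$$

For $\mathbf c=(c_1,c_2,c_3)\in\mathcal C$, let $\pi_n(\mathbf c)$ be the component of $c_1+c_2+c_3$ in $\mathcal W_n$. For a set of users $\mathcal I$ and a set of files $\mathcal S$, define

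$$\mathcal C_{\mathcal I}(\mathcal S)=\{\mathbf c\in\mathcal C:\ c_k=0\text{ for }k\notin\mathcal I,\ \ \pi_n(\mathbf c)=0\text{ for }n\notin\mathcal S\}.$$

We omit braces when listing elements. For example, $\mathcal C_{12}(2,3)$ contains the combinations of caches 1 and 2 that involve only files 2 and 3.

Let $h_s(j)$ be the average of $\frac1B\dim\mathcal C_{\mathcal I}(\mathcal S)$ over all $\mathcal I,\mathcal S$ with $|\mathcal I|=s$ and $|\mathcal S|=j$. Put

$$\delta=h_1(2),\qquad\gamma=h_2(2),\qquad g_s=h_s(3)-h_s(2).$$

By rank–nullity, $g_s$ is the average of $\frac1B\dim\pi_n(\mathcal C_{\mathcal I}(\mathcal S))$ over $|\mathcal I|=s$, $|\mathcal S|=3$ and $n\in\mathcal S$. The following lemma is proved in Appendix B.

**Lemma 3.** *Every linear placement satisfies $g_3\le1$, $\delta\le2M/N$, and*

$$M\ge\delta+(N-2)g_1,\qquad2M\ge\gamma+(N-2)g_2,\qquad3M\ge2\gamma-\delta+(N-2)g_3 .$$

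### B. Constraints from the Delivery

The next lemma is the main step, and it is proved in Appendix C. The numbers $u$ and $v$ measure how much of $\delta$ and $\gamma$, respectively, the delivery leaves unused.

**Lemma 4.** *For every linear scheme, there are numbers $0\le u\le v$ such that*

$$3-R\le g_3+\gamma-v,\tag{11}$$

$$g_1\ge2\delta-3u,\tag{12}$$

$$g_2\ge\gamma+\delta-2u-2v.\tag{13}$$

### C. Combining the Constraints

Substituting (12) and (13) into Lemma 3 gives

$$M\ge(2N-3)\delta-3(N-2)u,\tag{I}$$

$$2M\ge(N-1)\gamma+(N-2)(\delta-2u-2v),\tag{II}$$

$$3M\ge2\gamma-\delta+(N-2)g_3.\tag{III}$$

In each case below, we add these inequalities with suitable weights. We then use $0\le u\le v$, the bound (11), and, where needed, $g_3\le1$.

*Case $N=3$.* The combination (I)+3(III) gives

$$10M\ge6\gamma+3g_3-3u\ge6(3-R)-3.$$

The combination (II)+(III) gives

$$5M\ge4\gamma+g_3-2u-2v\ge4(3-R)-3.$$

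These are the two bounds in (6).

*Case $N=4$.* The combination (I)+5(III) gives

$$16M\ge10\gamma+10g_3-6u\ge10(3-R).$$

The combination (I)+4(II)+13(III) gives

$$48M\ge38\gamma+26g_3-22u-16v\ge38(3-R)-12.$$

These are the two bounds in (7).

*Case $N=5$.* The combination (II)+4(III) gives

$$14M\ge12\gamma+12g_3-\delta-6u-6v\ge12(3-R)-\delta.$$

Since $\delta\le2M/5$, we obtain $72M/5\ge12(3-R)$, which is (8). This proves Theorem 2. ∎

## VI. Conclusions

We completed the three-user coded caching tradeoff under linear placement. The MAN scheme is optimal for five or more files. With four files, the optimal tradeoff has the additional corner point $(15/16,3/2)$. For every library size, the same tradeoff holds when the three active users are an unknown subset of a larger population.

Two problems are not resolved here: the three-user tradeoff under nonlinear placement for $N\in\{3,4,5\}$, and the effect of offline users for general $A$.

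## Appendix A: Proof of Lemma 2

Set $\boldsymbol\phi_{n,n}=\mathbf 0$, and regard the entries of the other $\boldsymbol\phi_{n,j}$ as indeterminates. Fix distinct $n,n',n''$. The list (9) consists of the three vectors

$$\boldsymbol\phi_{n',n}-\boldsymbol\phi_{n'',n},\qquad\boldsymbol\phi_{n,n'}-\boldsymbol\phi_{n'',n'},\qquad\boldsymbol\phi_{n,n''}-\boldsymbol\phi_{n',n''},$$

together with $\boldsymbol\phi_{n,j}-\boldsymbol\phi_{n',j}$ and $\boldsymbol\phi_{n,j}-\boldsymbol\phi_{n'',j}$ for each $j\notin\{n,n',n''\}$.

In each of these $\rho$ differences, the subtracted vector occurs nowhere else in the list. The differences can therefore take arbitrary values, so their determinant is a nonzero polynomial of degree $\rho$. The product of the determinants over all ordered triples is nonzero and has degree less than $\rho N^3\le q$. Hence it does not vanish at some point over $\mathbb F_q$. ∎

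## Appendix B: Proof of Lemma 3

The definition of $\mathcal C_{\mathcal I}(\mathcal S)$ gives

$$\mathcal C_{\mathcal I}(\mathcal S)\cap\mathcal C_{\mathcal I'}(\mathcal S')=\mathcal C_{\mathcal I\cap\mathcal I'}(\mathcal S\cap\mathcal S'),\qquad\mathcal C_{\mathcal I}(\mathcal S)+\mathcal C_{\mathcal I'}(\mathcal S')\subseteq\mathcal C_{\mathcal I\cup\mathcal I'}(\mathcal S\cup\mathcal S').$$

Take dimensions and average. With $\mathcal I=\mathcal I'$, we find that $h_s(j)$ is convex in $j$. With $\mathcal S=\mathcal S'$, we find that $h_3(2)\ge2\gamma-\delta$. By convexity,

$$sM\ge h_s(N)\ge h_s(2)+(N-2)g_s ,$$

which gives the three displayed inequalities.

Next, $\mathcal C_k(\emptyset)=0$, so $h_1(0)=0$. Convexity then gives $\delta\le2h_1(N)/N\le2M/N$. Finally, $g_3\le1$ because $\pi_n$ takes values in a space of dimension $B$. ∎

## Appendix C: Proof of Lemma 4

### A. The Combinations Used by a Delivery

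**Claim.** *For each demand $\mathbf d=(d_1,d_2,d_3)$ with distinct entries, there is a subspace $\mathcal Q_{\mathbf d}\subseteq\mathcal C_{123}(d_1,d_2,d_3)$ of dimension at least $(3-R)B$ such that, for each user $k$,*

$$\mathbf c\in\mathcal Q_{\mathbf d}\ \text{ and }\ \pi_{d_k}(\mathbf c)=0\quad\Longrightarrow\quad c_k=0.\tag{14}$$

*Proof.* Let $\mathcal X$ be the span of the broadcast forms. Decodability means that $\mathcal W_{d_k}\subseteq\mathcal X+\mathcal Z_k$. So there are linear maps $\lambda_k:\mathcal W_{d_k}\to\mathcal Z_k$ with $w-\lambda_k(w)\in\mathcal X$ for all $w\in\mathcal W_{d_k}$. The map

$$\mathcal W_{d_1}\times\mathcal W_{d_2}\times\mathcal W_{d_3}\to\mathcal X,\qquad(w_1,w_2,w_3)\mapsto\sum_k\big(w_k-\lambda_k(w_k)\big),$$

has a kernel of dimension at least $3B-RB$. Let $\mathcal Q_{\mathbf d}$ consist of the triples $\mathbf c=(\lambda_1(w_1),\lambda_2(w_2),\lambda_3(w_3))$ with $(w_1,w_2,w_3)$ in this kernel.

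For such a triple, $c_1+c_2+c_3=w_1+w_2+w_3$. Hence $\pi_{d_k}(\mathbf c)=w_k$, and $\pi_n(\mathbf c)=0$ for every unrequested file $n$. The kernel therefore maps injectively onto $\mathcal Q_{\mathbf d}$. Moreover, $\pi_{d_k}(\mathbf c)=0$ gives $c_k=\lambda_k(0)=0$. ∎

Fix one such subspace for each demand. A *labeling* is an ordering of the three users together with an ordered triple of distinct files. Given a labeling, call these users $1,2,3$ and these files $1,2,3$. For a subspace $\mathcal V$ defined from the labeling, let $\langle\mathcal V\rangle$ be the average of $\frac1B\dim\mathcal V$ over all labelings.

Write $\mathcal Q=\mathcal Q_{(1,2,3)}$, and define

$$\mathcal P=\mathcal Q\cap\mathcal C_{123}(1,2),\qquad\mathcal T_2=\mathcal Q\cap\mathcal C_1(1,2),\qquad\mathcal T_3=\mathcal Q\cap\mathcal C_1(1,3).$$

By (14), $\mathcal P\subseteq\mathcal C_{12}(1,2)$. Exchanging the labels 2 and 3, for both users and files, shows that $\langle\mathcal T_2\rangle=\langle\mathcal T_3\rangle$. Put

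$$p=\langle\mathcal P\rangle,\qquad\beta=\langle\mathcal T_2\rangle,\qquad\eta=h_1(1),\qquad u=\delta-\beta,\qquad v=\gamma-p .$$

### B. Proof of $0\le u\le v$, (11) and (12)

By (14), $\mathcal T_2\cap\mathcal C_1(2)=0$. Both spaces lie in $\mathcal C_1(1,2)$, so

$$u\ge\eta\ge0.\tag{15}$$

The spaces $\mathcal P$ and $\mathcal C_1(1,2)$ lie in $\mathcal C_{12}(1,2)$, and their intersection is $\mathcal T_2$. Hence $\gamma\ge p+\delta-\beta$, that is, $v\ge u$.

The kernel of $\pi_3$ on $\mathcal Q$ is $\mathcal P$, and the image lies in $\pi_3(\mathcal C_{123}(1,2,3))$. Hence $3-R\le\langle\mathcal Q\rangle\le p+g_3$, which is (11).

By (14), $\pi_1$ is injective on $\mathcal T_2+\mathcal T_3\subseteq\mathcal Q\cap\mathcal C_1(1,2,3)$. Also, $\mathcal T_2\cap\mathcal T_3\subseteq\mathcal C_1(1)$. With (15), this gives

$$g_1\ge2\beta-\eta\ge2\beta-u=2\delta-3u,$$

which is (12).

### C. Proof of (13)

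Define the following subspaces of $\mathcal W_3$:

$$\mathcal U_1=\pi_3\big(\mathcal C_1(1,3)\big),\qquad\mathcal U_2=\pi_3\big(\mathcal C_2(2,3)\big).$$

We bound $g_2$ in terms of $\mathcal U_1\cap\mathcal U_2$. We then bound this intersection by using a second demand.

*Step 1: the demand $(1,2,3)$.* Let

$$\mathcal E=\mathcal P+\mathcal T_3\subseteq\mathcal Q\cap\mathcal C_{12}(1,2,3).$$

Since $\mathcal P\cap\mathcal T_3\subseteq\mathcal C_1(1)$, we have $\langle\mathcal E\rangle\ge p+\beta-\eta$.

Suppose that $\mathbf c=\mathbf x+\mathbf y$, with $\mathbf x\in\mathcal P$ and $\mathbf y\in\mathcal T_3$, satisfies $\pi_1(\mathbf c)=0$. By (14), $c_1=0$, so $\mathbf c\in\mathcal C_2(2,3)$. Moreover, $\pi_3(\mathbf c)=\pi_3(\mathbf y)$, and thus $\pi_3(\mathbf c)\in\mathcal U_1\cap\mathcal U_2$. If $\pi_3(\mathbf c)=0$ as well, then $\mathbf c\in\mathcal C_2(2)$.

The kernel of $\pi_1$ on $\mathcal E$ therefore has dimension at most $\dim(\mathcal U_1\cap\mathcal U_2)+\dim\mathcal C_2(2)$. Consequently,

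$$g_2\ge\langle\pi_1(\mathcal E)\rangle\ge p+\beta-2\eta-\langle\mathcal U_1\cap\mathcal U_2\rangle.\tag{16}$$

*Step 2: the demand $(3,2,1)$.* Let $\mathcal Q'=\mathcal Q_{(3,2,1)}$, and define

$$\mathcal P'=\mathcal Q'\cap\mathcal C_{123}(2,3),\qquad\mathcal T'=\mathcal Q'\cap\mathcal C_1(1,3).$$

These are the spaces $\mathcal P$ and $\mathcal T_3$ for the labeling in which files 1 and 3 are exchanged. Hence $\mathcal P'\subseteq\mathcal C_{12}(2,3)$, $\langle\mathcal P'\rangle=p$ and $\langle\mathcal T'\rangle=\beta$. User 1 now requests file 3, so (14) reads

$$\mathbf c\in\mathcal Q'\ \text{ and }\ \pi_3(\mathbf c)=0\quad\Longrightarrow\quad c_1=0.\tag{17}$$

By (17), both of the following sums are direct:

$$\mathcal G_1=\mathcal T'\oplus\mathcal C_1(1)\subseteq\mathcal C_1(1,3),\qquad\mathcal G_2=\mathcal P'\oplus\mathcal C_1(2)\subseteq\mathcal C_{12}(2,3).$$

Their normalized average codimensions in the indicated spaces are $u-\eta$ and $v-\eta$. Put

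$$\mathcal U_1'=\pi_3(\mathcal G_1),\qquad\mathcal U_2'=\pi_3\big(\mathcal G_2\cap\mathcal C_2(2,3)\big).$$

Codimension does not increase when we intersect with a subspace or take a linear image. Hence

$$\langle\mathcal U_1/\mathcal U_1'\rangle\le u-\eta,\qquad\langle\mathcal U_2/\mathcal U_2'\rangle\le v-\eta.\tag{18}$$

We claim that $\mathcal U_1'\cap\mathcal U_2'=0$. An element of this intersection equals $\pi_3(\mathbf y)=\pi_3(\mathbf x)$, where $\mathbf y\in\mathcal T'$, $\mathbf x\in\mathcal P'$, and $\mathbf x+\mathbf z\in\mathcal C_2(2,3)$ for some $\mathbf z\in\mathcal C_1(2)$.

Applying (17) to $\mathbf y-\mathbf x$ gives $y_1=x_1$. The condition on $\mathbf x+\mathbf z$ gives $x_1=-z_1$. Both $\mathbf y$ and $\mathbf z$ vanish outside their first coordinate, so

$$\mathbf y=-\mathbf z\in\mathcal C_1(1,3)\cap\mathcal C_1(2)=\mathcal C_1(\emptyset)=0 .$$

This proves the claim. It follows that $\mathcal U_1\cap\mathcal U_2$ embeds in $(\mathcal U_1/\mathcal U_1')\times(\mathcal U_2/\mathcal U_2')$. By (18),

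$$\langle\mathcal U_1\cap\mathcal U_2\rangle\le u+v-2\eta .$$

Substituting into (16) gives

$$g_2\ge p+\beta-u-v=\gamma+\delta-2u-2v,$$

which is (13). ∎

## Appendix D: Proof of Proposition 1

Every scheme for four users and two files has $R\ge1$ at $M=2/3$ [5]. For achievability, we use the delivery of Tian and Chen [12] with a placement that does not depend on the active set.

*File Split.* Let $B=6$, and regard the two files as alternating bilinear forms $a$ and $b$ on $\mathbb F_q^4$. Put $\mathbf v_k=(1,\alpha_k,\alpha_k^2,\alpha_k^3)$, with distinct $\alpha_k$. Let $\mathcal H_k$ be the six-dimensional span of the values $a(\mathbf v_k,\mathbf x)$ and $b(\mathbf v_k,\mathbf x)$, for $\mathbf x\in\mathbb F_q^4$, viewed as forms in the file symbols.

Call the active users $1,2,3,4$, and write

$$a_{kl}=a(\mathbf v_k,\mathbf v_l)=-a_{lk},\qquad b_{kl}=b(\mathbf v_k,\mathbf v_l)=-b_{lk}.$$

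The four vectors $\mathbf v_k$ form a basis. Hence the $a_{kl}$ and $b_{kl}$ with $k<l$ are coordinates for the two files. Also, $\mathcal H_k$ is spanned by the $a_{kl}$ and $b_{kl}$ with $l\ne k$.

*Delivery.* If all users request the same file, the server sends that file. Up to symmetry, two cases remain. For the demand $(a,a,a,b)$, it sends

$$b_{12},\quad b_{13},\quad b_{23},\quad a_{14}-a_{24},\quad a_{24}-a_{34},\quad a_{12}+a_{13}+a_{23}.$$

For the demand $(a,a,b,b)$, it sends

$$a_{34},\quad a_{13}-a_{23},\quad a_{14}-a_{24},\quad b_{12},\quad b_{13}-b_{14},\quad b_{23}-b_{24}.$$

In both cases, each $\mathcal H_k$ contains two of the transmitted forms, and they span a plane.

*Placement.* As the active set and the demands vary, each user encounters finitely many such planes, and their number is bounded independently of $q$. For large $q$, they have a common four-dimensional complement in $\mathcal H_k$. User $k$ stores a basis of this complement.

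*Decoding.* In the two cases above, the cache and the broadcast give user $k$ all of $\mathcal H_k$. It thus knows the three coordinates of its file that carry the index $k$. In each list, the transmitted forms of that file then determine the other three coordinates.

*Performance.* The cache size is $4/6$ and the load is $6/6$. ∎
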